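\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}

\begin{document}
\begin{center}
{\Large \bf Bounds on the initial temperature and transverse flow velocity of emission sources in high energy collisions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip.5cm

{\bf Abstract:} The initial temperature of a boost-invariant fluid is bounded from below in terms of the final transverse momentum spectra. Only energy conservation and the second law are used. No transverse symmetry is assumed, and shocks are allowed. For an ideal fluid with constant sound speed $c_s$, $c_s^2\le1/2$, which starts without transverse flow at proper time $\tau_i$, the root-mean-square flow velocity never exceeds $\tau/[(1-c_s^2)L]$. Here $L$ is a gradient length of the initial temperature. A minimum amount of longitudinal work follows. For $c_s^2=1/3$ it multiplies Bjorken's lower bound on the initial energy by at least $(3L/8\tau_i)^{1/3}$. The exponent is optimal and Gubser flow reaches 85\% of the limit, which corresponds to about 4\% in temperature. We obtain a two-sided interval for the initial temperature, and an inequality linking it to the kinetic freeze-out temperature and the transverse flow velocity. The energy bound is extended to bounded dissipative corrections and, separately, to a temperature dependent sound speed.
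\\

{\bf Keywords:} Initial temperature, kinetic freeze-out temperature, transverse flow velocity, longitudinal work, Bjorken bound
\\

{\bf PACS:} 24.10.Nz, 24.10.Pa, 25.75.Ag, 25.75.Ld

\section{Introduction}

The temperature reached early in a nuclear collision has to be inferred from particles emitted much later. Wang and Liu [1] fitted antiproton transverse momentum ($p_T$) spectra from a few GeV to a few TeV. They took the kinetic freeze-out temperature $T_0$ and the flow velocity $\beta_T$ from a blast-wave fit [2], identified the initial temperature with $\sqrt{\langle p_T^2\rangle/2}$, and found that all three grow with energy and centrality. The identification is not derived from the dynamics. In a fluid it cannot hold in general, because the same solution restarted at a later time has a lower temperature and the same spectra. A derived relation has to contain the initial time.

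Two classical relations of this kind are inequalities. The final entropy bounds the initial temperature from above [3, 4]. The final transverse energy bounds it from below [3], but weakly, because the fluid loses energy by longitudinal work [5]. This work is well understood for one-dimensional expansion, including the pre-equilibrium stage [6]. The difficulty is that transverse flow shuts the work off, at a time which depends on the solution.

In practice this time is estimated or computed case by case. Hanus, Mazeliauskas and Reygers [7] use the nuclear radius as a rough lifetime, and then turn to simulations. Simulations also underlie the relation between $\langle p_T\rangle$ and an effective temperature [8], and the study of cooling at finite opacity [9]. The closest analytic result is that of Soares Rocha et al.\ [10], who calculate the final transverse energy for the particular profile of Gubser flow [11]. For general profiles the flow is known to grow linearly with time at leading order in gradients [12]. We know of no earlier proof of a minimum amount of work for a general profile with transverse flow.

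Here we show that a linear growth law is an upper bound at all times, and we deduce such a minimum. For a conformal ideal fluid the result is
\begin{align}
E_i\ \ge\ \Big(\frac{3L}{8\tau_i}\Big)^{1/3}\sum_h\langle m_T\rangle_h\frac{dN_h}{dy},
\qquad L^4=\frac{\int T_i^4\,d^2x}{\int|\nabla T_i|^4\,d^2x}. \tag{1}
\end{align}
In this formula $E_i$ is the initial energy per unit rapidity, $T_i(x)$ is the initial temperature, $m_T$ is the transverse mass, and the sum runs over all final hadrons. The idea of comparing energy with a weighted entropy comes from the relative entropy method of Dafermos and DiPerna [13, 14].

Section 2 gives the assumptions and the proofs. Section 3 converts the bounds into statements on temperatures and tests their sharpness. Section 4 concludes.

\section{Formalism and method}

i) {\it The balance laws}

We consider boost-invariant matter at zero chemical potential, with temperature $T$, entropy density $s$, energy density $\varepsilon$, pressure $P$ and enthalpy density $w=\varepsilon+P=Ts$. The transverse part of the four-velocity is $u$, and $\gamma=\sqrt{1+u^2}$, $v=u/\gamma$. The energy density on a slice of constant proper time $\tau$ is $e=T^{\tau\tau}=\varepsilon+wu^2$. Unmarked integrals and the Lebesgue norms $\|\cdot\|_\nu$ refer to the transverse plane. The subscript $i$ marks values at $\tau_i>0$.

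Energy conservation and the second law read
\begin{align}
\partial_\tau(\tau e)+\tau\nabla\cdot(w\gamma u)=-P+\Pi,\qquad
\partial_\tau(\tau s\gamma)+\tau\nabla\cdot(su+j)\ge0. \tag{2}
\end{align}
An ideal fluid has $\Pi=0$ and $j=0$. Nonzero $\Pi$ and $j$ represent dissipative corrections to the longitudinal pressure $P-\Pi$ and to the entropy flux. They take this form in the density frame [15], where $T$ and $u$ are defined by the energy and momentum densities.

We understand Eq.~(2), together with its initial data, in the sense of distributions. We assume that the energy $E(\tau)=\tau\int e$ and the entropy $S(\tau)=\tau\int s\gamma$ are bounded on finite time intervals. Neither smoothness nor uniqueness of the flow is needed. The energy flux is at most $2e$ in modulus, so a spatial cutoff can be removed, giving
\begin{align}
E'(\tau)=-\int(P-\Pi). \tag{3}
\end{align}
For a time-independent weight $\varphi(x)\ge0$, the second law gives
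\begin{align}
\tau\int\varphi\,s\gamma\ \ge\ \tau_i\int\varphi\,s_i\gamma_i+\int_{\tau_i}^{\tau}d\tau'\,\tau'\int(su+j)\cdot\nabla\varphi. \tag{4}
\end{align}
This holds first for smooth $\varphi$ of compact support. By density it extends to the Sobolev weights used below, since $s\gamma$ and $j$ will lie in the dual Lebesgue space. Derivatives in $\tau$, and statements about the fields on a slice, are meant for almost every $\tau$.

The fluid description is needed only up to the time at which a bound is evaluated. Afterwards we allow any boost-invariant evolution with non-negative longitudinal pressure and non-decreasing entropy that ends in free hadrons. This includes rescattering and resonance decays. During it $E$ cannot increase. A free hadron of rapidity $y$ at space-time rapidity $\eta$ contributes $m_T\cosh(y-\eta)\ge m_T$ to $E$. Hence
\begin{align}
E_T\equiv\sum_h\langle m_T\rangle_h\frac{dN_h}{dy}\le E(\tau),\qquad S_f\ge S_i, \tag{5}
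\end{align}
where $S_f$ is the final entropy per unit rapidity.
\\

ii) {\it Energy and entropy at a given flow velocity}

Let $P=\kappa\varepsilon$ with constant $\kappa=c_s^2\in(0,1/2]$. Then $s=aT^{1/\kappa}$ and $w=aT^\nu$, where $a$ is a constant and $\nu=1+1/\kappa$ is the exponent dual to $1+\kappa$. We assume that
\begin{align}
\Big|\int\Pi\Big|\le\delta(\tau)\int w,\qquad \|j\|_{1+\kappa}\le\delta(\tau)\|su\|_{1+\kappa} \tag{6}
\end{align}
for a continuous function $\delta\ge0$. The ideal fluid is the case $\delta=0$.

The root-mean-square flow velocity $\beta(\tau)$ is defined by
\begin{align}
\beta^2=\frac1M\int w\gamma^2v^2,\qquad M=\int w\gamma^2 . \tag{7}
\end{align}
It follows that
\begin{align}
\int w=(1-\beta^2)M,\qquad E=\tau M\,\frac{1+\kappa\beta^2}{1+\kappa},\qquad
\int P=\frac{\kappa E}{\tau}\,\frac{1-\beta^2}{1+\kappa\beta^2}. \tag{8}
\end{align}
The last identity shows how flow suppresses the work. Put $N=[(1+\kappa)a^\kappa\tau^\kappa E]^{1/(1+\kappa)}$. By Eqs.~(3), (6) and (8), $N$ is positive and locally Lipschitz, and
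\begin{align}
\frac{N'}{N}\le\frac1\tau\Big(\frac{\kappa\beta^2}{1+\kappa\beta^2}+\delta\Big). \tag{9}
\end{align}

We have $s^{1+\kappa}=a^\kappa w$. H\"older's inequality gives
\[
\int w\gamma^{1+\kappa}\le\Big(\int w\gamma^2\Big)^{(1+\kappa)/2}\Big(\int w\Big)^{(1-\kappa)/2},
\]
and the same with $|u|$ in place of $\gamma$. Inserting Eq.~(8), we get
\begin{align}
\tau\|s\gamma\|_{1+\kappa}\le NF(\beta),\qquad \tau\|su\|_{1+\kappa}\le N\beta F(\beta), \tag{10}
\end{align}
where
\begin{align}
F(b)=\bigg[\frac{(1-b^2)^{(1-\kappa)/2}}{1+\kappa b^2}\bigg]^{1/(1+\kappa)}. \tag{11}
\end{align}
The first estimate in Eq.~(10) says that fast flow requires the entropy to have spread out. The second limits the rate at which it can spread.

The function $F$ decreases from 1 to 0 on $[0,1]$, with
\[
G(b)\equiv-F'(b)=\frac{b(1-\kappa b^2)}{(1-b^2)(1+\kappa b^2)}\,F(b).
\]
We need two properties on $[0,1)$:
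\begin{align}
G(b)\ge bF(b),\qquad G\ \text{is increasing}. \tag{12}
\end{align}
The first follows from $(1-\kappa b^2)-(1-b^2)(1+\kappa b^2)=(1-2\kappa)b^2+\kappa b^4\ge0$. For the second, we calculate
\[
\frac{d\ln G}{d(b^2)}=\frac1{2b^2}+\frac{1+3\kappa}{2(1+\kappa)(1-b^2)}-\frac{\kappa}{1-\kappa b^2}-\frac{\kappa(2+\kappa)}{(1+\kappa)(1+\kappa b^2)}.
\]
The two positive terms add up to at least $1/[2b^2(1-b^2)]\ge2$. For $\kappa\le1/2$ the two subtracted terms are at most $1$ and $5/6$.
\\

iii) {\it The bounds on flow and energy}

Choose a weight $\varphi\ge0$ with $\varphi,\nabla\varphi\in L^\nu$ and $\int\varphi s_i>0$. Define a length $L$ and a number $b_i\in[0,1)$ by
\begin{align}
L=\frac{\|\varphi\|_\nu}{\|\nabla\varphi\|_\nu},\qquad
F(b_i)=\frac{\tau_i\int\varphi s_i\gamma_i}{\|\varphi\|_\nu N(\tau_i)}. \tag{13}
\end{align}
The last ratio is at most 1 by Eq.~(10). The natural choice is $\varphi=T_i$, for which
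\begin{align}
F(b_i)=\frac{\langle\gamma_i\rangle}{[1+(1+\kappa)\langle u_i^2\rangle]^{1/(1+\kappa)}}, \tag{14}
\end{align}
with averages weighted by $w_i$. In particular, $b_i=0$ if there is no initial transverse flow. For a discontinuous profile one can take a smoothed $\varphi$, at the price of $b_i>0$.

Introduce the locally Lipschitz function
\[
z(\tau)=\frac{1}{N(\tau)}\bigg[N(\tau_i)F(b_i)-\frac1L\int_{\tau_i}^\tau(1+\delta)\,\tau'\|su\|_{1+\kappa}\,d\tau'\bigg].
\]
By Eqs.~(4) and (6) and H\"older's inequality, the square bracket is at most $\tau\int\varphi s\gamma/\|\varphi\|_\nu\le\tau\|s\gamma\|_{1+\kappa}$. So Eq.~(10) gives $z\le F(\beta)\le1$.

As long as $z>0$, define $\xi(\tau)$ by $F(\xi)=z$. Then $\beta\le\xi$ and $\xi(\tau_i)=b_i$. The function $\xi^2$ is locally Lipschitz, because $dF/d(b^2)\le-F/2$. Where $\xi>0$, Eqs.~(9), (10) and (12) give
\[
G(\xi)\xi'=-z'\le\frac{1+\delta}{L}\beta F(\beta)+\frac{\kappa\beta^2+\delta}{\tau}F(\xi)
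\le G(\xi)\Big[\frac{1+\delta}{L}+\frac{\kappa\xi^2+\delta}{\tau\xi}\Big].
\]
In the last step we used $\beta F(\beta)\le G(\beta)\le G(\xi)$ and $F(\xi)\le G(\xi)/\xi$. Where $\xi=0$, the derivative of $\xi^2$ vanishes if it exists. Thus, almost everywhere,
\begin{align}
(\xi^2)'\le\frac{2(\kappa\xi^2+\delta)}{\tau}+\frac{2(1+\delta)\xi}{L}. \tag{15}
\end{align}

Let $b(\tau)$ solve the corresponding equation,
\begin{align}
b'=\frac{\kappa b}{\tau}+\frac{1+\delta}{L}+\frac{\delta}{\tau b},\qquad b(\tau_i)=b_i, \tag{16}
\end{align}
understood as the limit from positive initial values if $b_i=0$. The right side of Eq.~(15) increases with $\xi$. Hence, for a solution which starts strictly above $b_i$, the difference $b^2-\xi^2$ cannot decrease. Letting the initial value tend to $b_i$ gives $\xi\le b$. This also gives $z\ge F(b)>0$, so the argument continues as long as $b<1$.

Integrating Eq.~(9), we have proved that, until $b$ reaches 1,
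\begin{align}
\beta(\tau)\le b(\tau),\qquad
E(\tau)\le E_i\Big(\frac{\tau_i}{\tau}\Big)^{\kappa}\exp\bigg[(1+\kappa)\int_{\tau_i}^\tau\Big(\frac{\kappa b^2}{1+\kappa b^2}+\delta\Big)\frac{d\tau'}{\tau'}\bigg]. \tag{17}
\end{align}

For an ideal fluid Eq.~(16) is linear, and its solution is
\[
b(\tau)=\frac{\tau}{\tau_1}+\Big(b_i-\frac{\tau_i}{\tau_1}\Big)\Big(\frac{\tau}{\tau_i}\Big)^\kappa,\qquad \tau_1\equiv(1-\kappa)L .
\]
If $b_i\le\tau_i/\tau_1$, then $b\le\tau/\tau_1$, and with this majorant the integral in Eq.~(17) is elementary. We arrive at the main result.

{\it For an ideal fluid with $b_i\le\tau_i/\tau_1<1$, and for $\tau_i\le\tau\le\tau_1$,}
\begin{align}
\beta(\tau)\le\frac{\tau}{\tau_1},\qquad
E(\tau)\le E_i\Big(\frac{\tau_i}{\tau}\Big)^{\kappa}\bigg[\frac{1+\kappa\tau^2/\tau_1^2}{1+\kappa\tau_i^2/\tau_1^2}\bigg]^{(1+\kappa)/2}. \tag{18}
\end{align}
{\it Taking $\tau=\tau_1$ in Eq.~(5), the initial energy satisfies}
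\begin{align}
E_i\ge WE_T,\qquad W=\Big(\frac{\tau_1}{\tau_i}\Big)^{\kappa}\bigg[\frac{1+\kappa\tau_i^2/\tau_1^2}{1+\kappa}\bigg]^{(1+\kappa)/2}. \tag{19}
\end{align}

The velocity bound is trivially true for $\tau>\tau_1$. Bjorken's bound is $E_i\ge E_T$. Since $W=1$ at $\tau_i=\tau_1$ and
\[
\frac{d\ln W}{d\ln\tau_i}=-\kappa\,\frac{\tau_1^2-\tau_i^2}{\tau_1^2+\kappa\tau_i^2},
\]
Eq.~(19) is strictly stronger whenever $\tau_i<\tau_1$. For $\kappa=1/3$ we have $W\ge(2L/3\tau_i)^{1/3}(3/4)^{2/3}=(3L/8\tau_i)^{1/3}$. This proves Eq.~(1), which for $\tau_i\ge\tau_1$ already follows from Bjorken's bound.
\\

iv) {\it A temperature dependent sound speed}

We now take an ideal fluid without initial transverse flow and with $T_i\in L^4$. Let $s(T)$ be smooth with $s'>0$ for $T>0$, and let $s$ increase from $s(0)=0$ to infinity, with $P(0)=0$. Put $\psi(T)=c_s^2T$. We assume that, for some constant $a$,
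\begin{align}
c_s^2\le\tfrac13,\qquad s\le aT^3,\qquad \psi(T)+\tfrac13T\ \text{is non-decreasing}. \tag{20}
\end{align}
These conditions allow a crossover with a soft region, of the kind found in lattice QCD [16]. The third only requires $T\,dc_s^2/dT\ge-(c_s^2+1/3)$.

Let $\theta_\tau(x)$ be the temperature obtained by ignoring transverse motion, so that $s(\theta_\tau)=\bar s\equiv\tau_is_i/\tau$. The corresponding energy $E_B(\tau)=\tau\int\varepsilon(\theta_\tau)$ obeys $E_B'=-\int P(\theta_\tau)$. Fix $\tau_*>\tau_i$ and define
\[
A=\tau_*^{1/3}E_B(\tau_*),\qquad
K=\sup_{\tau_i\le\tau\le\tau_*}\tau^{1/3}\max\big\{\|\nabla\theta_\tau\|_4,\ 3\|\nabla\psi(\theta_\tau)\|_4\big\},
\]
\[
L_*=\frac1K\Big(\frac{4A}{3a}\Big)^{1/4}.
\]
These are explicit functionals of the initial profile, and $L_*=L$ when $s=aT^3$. {\it If $\tau_*\le L_*$, then}
\begin{align}
E_T\le E(\tau_*)\le E_B(\tau_*)\Big[1+\frac{\tau_*^2-\tau_i^2}{2L_*^2}\Big]. \tag{21}
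\end{align}

To prove this, write $\varepsilon[\cdot]$ and $P[\cdot]$ for functions of the entropy density. Their derivatives are $T$ and $\psi$. Put $n=s\gamma$ and $k=e-\varepsilon[n]$. The quantities $k$, $wu^2$ and $P[n]-P[s]$ vanish at $\gamma=1$. At fixed $n$ we have $dT/d\gamma=-c_s^2T/\gamma$, so their derivatives with respect to $\gamma$ are, in the same order,
\[
nT(1-c_s^2v^2),\qquad nT(2-v^2-c_s^2v^2),\qquad nTc_s^2(1-v^2).
\]
Therefore $wu^2\le2k$ and $P[n]-P[s]\le k/3$.

By convexity, $\rho\equiv\varepsilon[n]-\varepsilon[\bar s]-\theta_\tau(n-\bar s)\ge0$. By Eq.~(20), $P+\varepsilon/3$ is also convex in the entropy density, so $P[n]-P[\bar s]-\psi(\theta_\tau)(n-\bar s)\ge-\rho/3$. With $h=k+\rho=e-\varepsilon[\bar s]-\theta_\tau(n-\bar s)$, we obtain
\begin{align}
wu^2\le2h,\qquad P[\bar s]-P[s]\le\tfrac13h-\psi(\theta_\tau)(n-\bar s). \tag{22}
\end{align}

Let $Y(\tau)=\int_{\tau_i}^\tau\tau'\|su\|_{4/3}\,d\tau'$. It is finite because $n^{4/3}\le a^{1/3}w\gamma^2$. Equation (4) gives
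\[
\tau\int\varphi\,(n-\bar s)\ge-\|\nabla\varphi\|_4\,Y(\tau).
\]
At each fixed $\tau$ we apply this with $\varphi=\theta_\tau$ and with $\varphi=\psi(\theta_\tau)$. Put $D=E-E_B$ and $X=\tau\int wu^2$. The first choice gives $\tau\int h\le D+K\tau^{-1/3}Y$. Together with the second choice and Eqs.~(3) and (22), this yields
\begin{align}
X\le2\big(D+K\tau^{-1/3}Y\big),\qquad D'\le\frac{D+2K\tau^{-1/3}Y}{3\tau}. \tag{23}
\end{align}
Next, $s\le aT^3$ implies $s|u|\le(wu^2)^{1/2}(aw)^{1/4}$. Also $P\le\varepsilon/3$ implies $\tau\int w\le\frac43(E-X)$. H\"older's inequality then gives
\begin{align}
(Y')^4\le\tfrac43a\tau X^2(E_B+D-X). \tag{24}
\end{align}

Since $P\le\varepsilon/3$, the product $\tau^{1/3}E_B$ does not decrease, and it is at most $A$ for $\tau\le\tau_*$. In the variables $\mu=\tau^{1/3}D/A$, $\chi=\tau^{1/3}X/A$ and $\omega=KY/A$, Eqs.~(23) and (24) imply
\begin{align}
\chi\le2(\mu+\omega),\qquad \mu'\le\frac{2(\mu+\omega)}{3\tau},\qquad
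(\omega')^4\le\frac{16}{9L_*^4}\chi^2(1+\mu-\chi). \tag{25}
\end{align}

Put $t=\tau^2/L_*^2\le1$. At $\tau_i$ we have $\mu=\omega=0$, so the inequalities $\mu\le t/2$ and $\omega\le t$ hold strictly there. As long as they hold, $\chi\le3t$. Moreover $\chi^2(1+\mu-\chi)\le9t^2$, because the left side is at most $\chi^2$ if $\chi\ge\mu$ and at most $\mu^2(1+\mu)\le3t^2/8$ otherwise. Equation (25) now gives $\mu'\le\tau/L_*^2$ and $\omega'\le2\tau/L_*^2$. Hence
\[
\mu\le\frac{\tau^2-\tau_i^2}{2L_*^2}<\frac t2,\qquad \omega\le\frac{\tau^2-\tau_i^2}{L_*^2}<t .
\]
By continuity these estimates persist up to $\tau_*$, where the first one is Eq.~(21).

\section{Results and discussion}

We first turn the energy bound into bounds on the temperature. Take an ideal fluid with constant $\kappa$, no initial transverse flow, $\varphi=T_i$ and $\tau_i<\tau_1$. The entropy-weighted initial temperature is $\overline T_i=\int s_iT_i/\int s_i=(1+\kappa)E_i/S_i$. Equations (5) and (19) give
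\begin{align}
\overline T_i\ge(1+\kappa)\,W\,\frac{E_T}{S_f}. \tag{26}
\end{align}
This does not depend on the number of degrees of freedom, and the profile enters only through $L$. The quantity $(1+\kappa)E_T/S_f$ is an effective temperature of the type used in ref.~[8]. Equation (26) shows that the initial temperature exceeds it by at least the factor $W$. If $\tau_i\to0$ at fixed $\tau_is_i(x)$, both $\overline T_i$ and $W$ grow as $\tau_i^{-\kappa}$. The transverse energy per unit entropy therefore stays bounded while the initial temperature diverges.

If the shape is given, $T_i=T_{\max}f(x)$ with $\max f=1$, then $W$ does not depend on $T_{\max}$. Equations (5) and (19) confine the peak temperature to an interval:
\begin{align}
\bigg[\frac{(1+\kappa)WE_T}{a\tau_i\int f^\nu}\bigg]^{1/\nu}\le T_{\max}\le\bigg[\frac{S_f}{a\tau_i\int f^{\nu-1}}\bigg]^{\kappa}. \tag{27}
\end{align}
The upper end is the classical entropy estimate [3, 4], and the lower end is new. A rise of the initial temperature with energy or centrality, as reported in ref.~[1], is established within these assumptions whenever the corresponding intervals are disjoint and ordered. For a temperature dependent sound speed, Eq.~(21) plays the same role: it excludes every initial profile for which its right side is below the measured $E_T$.

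The initial temperature is also tied to the two freeze-out parameters. Let the fluid stay ideal up to a slice $\tau=\tau_f$, and define on that slice
\[
T_0^2=\frac{\int sT}{\int s/T},\qquad \beta_T=\frac{\int w|v|}{\int w}.
\]
For a source of uniform temperature, these are the blast-wave temperature and the area-averaged velocity used in ref.~[1]. The Cauchy--Schwarz inequality gives
\[
S(\tau_f)\le\tau_f\Big(M\int\frac sT\Big)^{1/2}=\frac{\tau_fM\sqrt{1-\beta^2}}{T_0},
\]
where $\beta=\beta(\tau_f)$. With Eq.~(8) and $S_i\le S(\tau_f)$, we get
\[
(1+\kappa)\frac{E(\tau_f)}{S_i}\ge T_0\frac{1+\kappa\beta^2}{\sqrt{1-\beta^2}} .
\]
The velocity bound requires $\tau_f\ge\beta\tau_1$. Since $E$ does not increase, Eq.~(18) at $\tau=\beta\tau_1$ gives
\[
E(\tau_f)\le E_i\Big(\frac{\tau_i}{\beta\tau_1}\Big)^\kappa(1+\kappa\beta^2)^{(1+\kappa)/2}.
\]
This is also true if $\beta\tau_1<\tau_i$, because the right side then exceeds $E_i$. The resulting lower bound on $\overline T_i$ increases with $\beta$. Jensen's inequality for the convex function $v^2/(1-v^2)$ gives $\beta\ge\beta_T$. Hence
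\begin{align}
\overline T_i\ \ge\ T_0\,\frac{(1+\kappa\beta_T^2)^{(1-\kappa)/2}}{\sqrt{1-\beta_T^2}}\,
\bigg[\frac{(1-\kappa)L\beta_T}{\tau_i}\bigg]^{\kappa}. \tag{28}
\end{align}
Neither the freeze-out time nor a flow profile appears in this relation.

To see how much room is left in the bounds, we use Gubser flow [11], an exact solution with $\kappa=1/3$. In suitable units,
\[
\varepsilon=(\tau Q)^{-4/3},\qquad u^2=\frac{4\tau^2r^2}{Q},\qquad Q=(1+r^2-\tau^2)^2+4\tau^2,
\]
where $r=|x|$. As $\tau_i\to0$, we have $\tau_i^{1/3}E_i\to3\pi/5$ and $|\nabla\ln T_i|\to\frac43r/(1+r^2)$. The normalized weight $w_i$ tends to $\frac53(1+r^2)^{-8/3}\,d(r^2)$. With this weight, two beta integrals give
\[
\Big\langle\frac{r^2}{(1+r^2)^2}\Big\rangle=\frac{15}{88},\qquad
\Big\langle\frac{r^4}{(1+r^2)^4}\Big\rangle=\frac{45}{1309}.
\]
Thus $1/L\to\frac43(45/1309)^{1/4}\approx0.5741$ and $1/\tau_1\to0.861$.

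Since $u=O(\tau)$ uniformly in $r$ and $F(b)=1-b^2/2+O(b^4)$, Eqs.~(7) and (14) show that both $\beta(\tau_i)/\tau_i$ and $b_i/\tau_i$ tend to $\sqrt{15/22}\approx0.826$. So the hypothesis $b_i\le\tau_i/\tau_1$ holds for small $\tau_i$, and the early flow reaches 96\% of the limit in Eq.~(18).

At late times we put $r=\tau+\zeta$. For fixed $\zeta$, $Q\simeq4\tau^2(1+\zeta^2)$ and $u^2\simeq\tau^2/(1+\zeta^2)$. Fatou's lemma gives
\[
E(\infty)\ge\frac{8\pi}{3}\,4^{-4/3}\int_{-\infty}^{\infty}\frac{d\zeta}{(1+\zeta^2)^{7/3}}
=\frac{8\pi}{3}\,4^{-4/3}\,\frac{\sqrt\pi\,\Gamma(11/6)}{\Gamma(7/3)}\approx0.980\times\frac{3\pi}{5}.
\]
The corresponding calculation from particle spectra is in ref.~[10]. Consider the smallest constant $C$ such that $E(\infty)\le CE_i(\tau_i/L)^{1/3}$ for all conformal flows covered by Eq.~(18). Gubser flow and Eq.~(19) show that
\begin{align}
1.179\le C\le(8/3)^{1/3}\approx1.387 . \tag{29}
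\end{align}
In this class the exponent $1/3$ is therefore optimal, and an exact solution attains 85\% of our constant. Replacing our constant by the optimal one would raise the lower end of Eq.~(27) by at most about 4\%. The more general Eq.~(21) loses little: for a conformal fluid and $\tau_*=\sqrt{2/5}\,L$, it gives the constant $\frac65(5/2)^{1/6}\approx1.398$.

As an illustration, we use the values quoted in ref.~[7] for 0--10\% Pb+Pb collisions at 2.76 TeV, $E_T\approx1910$ GeV and $S_f=11335\pm1188$. We choose $\kappa=1/3$, $a=15$, $\tau_i=0.6$ fm and $f=\exp(-r^2/4R^2)$ with $R=3.5$ fm. These are representative inputs and are not fitted. Then
\[
L=2^{3/4}R\approx5.9\ \text{fm},\qquad \tau_1\approx3.9\ \text{fm},\qquad W\approx1.55 .
\]
Equation (26) gives $\overline T_i\gtrsim0.35$ GeV, against $0.22$ GeV for $W=1$. With $\int f^4=\pi R^2$ and $\int f^3=4\pi R^2/3$, Eq.~(27) gives
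\[
0.54\ \text{GeV}\lesssim T_{\max}\lesssim0.57\ \text{GeV}
\]
at the central values of the data. Bjorken's bound puts the lower end at $0.49$ GeV, so the interval narrows by a factor of about three. The uncertainty of $S_f$ moves the upper end by $0.02$ GeV.

The results have four limitations. First, boost invariance and zero chemical potential restrict them to the highest energies considered in ref.~[1]. Second, $L$ measures gradients and not the overall size, so the gain is smaller for a lumpy profile. Third, the closed formulas are for ideal fluids. With viscosity one must use Eqs.~(16) and (17), where Eq.~(6) is a hypothesis that we have not derived from a value of the viscosity. Fourth, the whole transverse plane is treated as a fluid up to $\tau_1$ or $\tau_*$. If a dilute rim is removed earlier, as in the Cooper--Frye prescription [17], the work it would have done must be added to the bound on $E$.

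\section{Conclusions}

Energy conservation and the second law limit the growth of transverse flow in a boost-invariant fluid. For an ideal fluid with constant $c_s^2\le1/2$ and no initial transverse flow, $\beta\le\tau/[(1-c_s^2)L]$ for every profile and at all times, even after shocks form. The fluid must therefore do a definite amount of longitudinal work. In the conformal case this multiplies Bjorken's bound by at least $(3L/8\tau_i)^{1/3}$, with the optimal exponent and a constant that Gubser flow attains to 85\%.

In place of the identification of the initial temperature with $\sqrt{\langle p_T^2\rangle/2}$, one obtains the derived bounds (26) and (27). The inequality (28) connects the initial temperature with $T_0$ and $\beta_T$. The energy bound extends to bounded dissipative corrections, Eq.~(17), and to a temperature dependent sound speed, Eq.~(21). The exact value of the constant in Eq.~(29) remains open.
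\\

{\bf Data availability}

No new data or simulations are reported. The two experimental inputs are taken from ref.~[7].

\end{document}
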